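\documentclass[10pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\T}{\mathrm T}
\newcommand{\F}{\mathrm F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bH}{\mathbb H}
\newcommand{\bG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Nearly optimal stochastic gradient descent for matrix completion\\ from a random start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic gradient descent (SGD) on two low-rank factors is a standard method for matrix completion. It starts from small random factors and changes one row of each factor per observed entry. Existing recovery guarantees for SGD alter this procedure by adding a spectral warm start, a regularizer or a normalization step. We analyze the unmodified iteration. For a $\mu$-incoherent $d_1\times d_2$ matrix of rank $r$ and condition number $\kappa$, one pass over $O(\mu rd\,\kappa^8\ln^2(d\kappa))$ random entries, where $d=d_1+d_2$, gives inverse polynomial error from a sufficiently small Gaussian start. For bounded $\kappa$, this is within one logarithmic factor of the information lower bound. The factors may be wider than $r$. With noisy entries, the error has the usual minimax order up to logarithms and powers of $\kappa$. With exact entries and width $r$, further passes over the same sample, in any order, converge linearly to the exact matrix. The proof adapts the quasi-power iteration technique of subspace online PCA.
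\end{abstract}

\section{Introduction}\label{sec:intro}

Matrix completion asks for a low-rank matrix of which only a few entries are seen. Nuclear norm minimization solves it from a nearly minimal number of entries \cite{CR,CT,Gross,Recht,Chen}, but at a cost in time and storage that is too high for large data sets.

In 2006, Funk \cite{Funk} described a much cheaper method, which became a standard tool of collaborative filtering \cite{KBV}. One stores two thin factors $U$ and $V$, fills them with small numbers, and sweeps through the observed entries. Each entry triggers a gradient step on one row of $U$ and one row of $V$.

The recovery theory has so far dealt with altered versions of this method. Sun and Luo \cite{SL} use a spectral initialization and a regularizer that controls the rows of the factors. Jin, Kakade and Netrapalli \cite{JKN} remove the regularizer, but still need an offline singular value decomposition to start. De Sa, Olukotun and R\'e \cite{DOR} allow a random start, but change the iteration into a stochastic power method followed by a separate scale estimate. The question left open is this:
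\begin{quote}
Does plain SGD, started at random, complete a low-rank matrix from a nearly optimal number of entries?
\end{quote}

The corresponding question for online principal component analysis (PCA) is well understood \cite{LWLZ,AL,LGWLL,HNW}. In particular, Liang, Guo, Wang, Li and Lin \cite{LGWLL} describe a subspace by its tangent matrix $T$. Up to a stopping time, $T$ evolves by a linear contraction, a martingale increment and a small remainder. They call this a quasi-power iteration.

In this paper we use that idea to answer the question affirmatively for small Gaussian initializations. The result covers rectangular matrices of any rank, and the sample size is linear in the rank. It is polynomial in the condition number, and we do not claim that this polynomial is optimal.

Section~\ref{sec:related} reviews earlier results, and Section~\ref{sec:alg} rewrites SGD as a subspace iteration. Section~\ref{sec:main} states three theorems and explains the technique. They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:concl} concludes, and two calculations are placed in Appendix~\ref{sec:app}.

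\emph{Notation.} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_\F$ is the Frobenius norm, and $\sigma_r(\cdot)$ is the $r$th largest singular value. The symbol $\preceq$ is the positive semidefinite order, and $e_i$ is a coordinate vector. We write $\E\{X;\bH\}=\E\{X\mathbf 1_{\bH}\}$. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences. A term $O(x)$ is a matrix of spectral norm at most $Cx$.

\section{Related Work}\label{sec:related}

Let $M=U_*\Sigma V_*^\T\in\R^{d_1\times d_2}$ be a thin singular value decomposition of rank $r$, and put $d=d_1+d_2$. The incoherence of $M$ is the least $\mu$ such that
\begin{equation}\label{eq:incoh}
\max_i\|U_*^\T e_i\|\le w_1:=\sqrt{\mu r/d_1},\qquad
\max_j\|V_*^\T e_j\|\le w_2:=\sqrt{\mu r/d_2}.
\end{equation}
It satisfies $1\le\mu\le d/r$. For square matrices, any method needs order $\mu rd\ln d$ random entries in the worst case \cite{CT}. Nuclear norm minimization needs $O(\mu rd\ln^2d)$ \cite{Chen}. With $N$ entries and noise of size $\varsigma$, the minimax mean squared error per entry, over the usual classes of bounded low-rank matrices, has order $\varsigma^2rd/N$ \cite{KLT,NW}.

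The closest earlier result is that of \cite{JKN}. For positive semidefinite $M$, online SGD with a spectral warm start reaches error $\epsilon$ from
\begin{equation}\label{eq:JKN}
O\big(\mu rd\,\kappa^4(r+\ln(1/\epsilon))\ln d\big)
\end{equation}
entries. For rectangular $M$, that paper also rebalances the factors at each step. The landscape theorems of \cite{GLM,GJZ} allow an arbitrary start, but they concern a regularized objective and need higher powers of $r$.

For full-batch gradient descent without regularization, the guarantee of \cite{MWCC} uses a spectral start. Small random starts were treated for symmetric matrices of rank one by Kim and Chung \cite{KC}. Ma and Fattahi \cite{MF} treated positive semidefinite matrices of any rank, with a high power of $r$ in the sample size. Related results for fully observed matrices and matrix sensing are in \cite{YD,LMZ,SS,SSX}. Among algorithms designed for speed, that of Kelner et al.\ \cite{KLLST} completes incoherent matrices from $dr^{2+o(1)}$ entries in time $dr^{3+o(1)}$. These bounds hide logarithms and contain no power of $\kappa$.

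We know of no earlier guarantee for unmodified SGD from a random start at a sample size nearly linear in $d$, even for $r=1$.

\section{SGD as a Subspace Iteration}\label{sec:alg}

Let $u_i^\T$ and $v_j^\T$ denote the rows of the current factors $U\in\R^{d_1\times k}$ and $V\in\R^{d_2\times k}$.

\begin{algorithm}[Plain SGD]\label{alg}
Choose a width $k$, a scale $\alpha$ and a stepsize $\beta=\eta d_1d_2$.
\begin{enumerate}
\item Draw the entries of $U_0$ and $V_0$ independently from $N(0,\alpha^2)$.
\item For $t=0,1,\dots$, read a position $(i,j)=(i_t,j_t)$ and its observed value $y_t$. Put $\rho_t=y_t-u_i^\T v_j$, and update simultaneously
\[
u_i\leftarrow u_i+\beta\rho_tv_j,\qquad v_j\leftarrow v_j+\beta\rho_tu_i .
\]
\end{enumerate}
\end{algorithm}

A step takes $O(k)$ operations, and the state consists of $dk$ numbers. Write $E_t=M-U_tV_t^\T$ and
\[
W_t=\begin{bmatrix}U_t\\V_t\end{bmatrix},\quad
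\mathcal D(X)=\begin{bmatrix}0&X\\X^\T&0\end{bmatrix},\quad
J=\begin{bmatrix}I_{d_1}&0\\0&-I_{d_2}\end{bmatrix},\quad
Z_\pm=\frac1{\sqrt2}\begin{bmatrix}U_*\\\pm V_*\end{bmatrix}.
\]
Put $\cM=\mathcal D(M)$, $\cE_t=\mathcal D(E_t)$ and $H_t=d_1d_2\rho_t\mathcal D(e_{i_t}e_{j_t}^\T)$. The matrix $[Z_+,Z_-]$ has orthonormal columns, $JZ_+=Z_-$, and $\cM=Z_+\Sigma Z_+^\T-Z_-\Sigma Z_-^\T$.

\begin{lemma}\label{lm:basic}
We have $W_{t+1}=(I+\eta H_t)W_t$, and
\[
\cE_t=\cM-\tfrac12W_tW_t^\T+\tfrac12JW_tW_t^\T J,\qquad
(I+\eta H_t)J(I+\eta H_t)=J-\eta^2JH_t^2 .
\]
\end{lemma}
\begin{proof}
The first two identities follow by block multiplication. The third follows from $H_tJ=-JH_t$.
\end{proof}

Thus SGD is an unnormalized online PCA iteration whose samples $H_t$ depend on the iterate. The next lemma gives coordinates for a product of such steps.

\begin{lemma}\label{lm:chart}
Let $A_0,A_1,\ldots\in\R^{d\times d}$, $\Phi_0=I$ and $\Phi_{s+1}=A_s\Phi_s$. If $G_s=Z_+^\T\Phi_sZ_+$ is invertible, define
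\[
Z_s=\Phi_sZ_+G_s^{-1},\quad T_s=Z_s-Z_+,\quad F_s=G_s^{-1}Z_+^\T\Phi_s,\quad B_s=(I-Z_sZ_+^\T)\Phi_s .
\]
Then $\Phi_s=Z_sG_sF_s+B_s$, $Z_+^\T T_s=0$, $Z_+^\T B_s=0$ and $F_sZ_+=I$. If $L_s=Z_+^\T A_sZ_s$ is also invertible, then
\begin{equation}\label{eq:chart}
\begin{aligned}
G_{s+1}&=L_sG_s,& Z_{s+1}&=A_sZ_sL_s^{-1},\\
B_{s+1}&=(I-Z_{s+1}Z_+^\T)A_sB_s,\qquad& F_{s+1}&=F_s+G_{s+1}^{-1}Z_+^\T A_sB_s .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The first assertions follow from $Z_+^\T Z_s=I$. The first row of \eqref{eq:chart} follows from $\Phi_{s+1}Z_+=A_sZ_sG_s$. Hence $\Phi_{s+1}=Z_{s+1}G_{s+1}F_s+A_sB_s$. Multiplying this by $I-Z_{s+1}Z_+^\T$ and by $G_{s+1}^{-1}Z_+^\T$ gives the second row.
\end{proof}

Here $T_s$ is the tangent matrix of \cite{LGWLL} for the column space of $\Phi_sZ_+$.

\section{Main Results}\label{sec:main}

\subsection{Three Theorems}

\begin{assumption}\label{asm}\leavevmode
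\begin{enumerate}
\item[(A-1)] $M$ has rank $r\le k$ and incoherence $\mu$. Its nonzero singular values lie in $[1/\kappa,1]$.
\item[(A-2)] $y_t=M_{i_tj_t}+\xi_t$. The triples $(i_t,j_t,\xi_t)$ are independent of each other and of $W_0$. The position $(i_t,j_t)$ is uniform, $\E\{\xi_t\mid i_t,j_t\}=0$, and $|\xi_t|\le\varsigma$.
\end{enumerate}
\end{assumption}

The bound $\|M\|\le1$ is a normalization. Multiplying the data by $a>0$ corresponds to multiplying $\alpha$ by $\sqrt a$ and dividing $\eta$ by $a$. For a failure probability $\delta\in(0,1)$, put
\[
\nu^2=d_1d_2\varsigma^2,\qquad q=\mu r+\nu^2,\qquad \ell=\ln(8dk\kappa/\delta),\qquad \Lambda=\ln(1/\alpha).
\]

\begin{theorem}\label{thm1}
There are absolute constants $c_0,C_0,C>0$ with the following property. Let Assumption~\ref{asm} hold, and let
\begin{equation}\label{eq:cond}
\Lambda\ge C_0\kappa\ell,\qquad 0<\eta\le\frac{c_0}{dq\kappa^5\Lambda},\qquad N=\lceil100\kappa\Lambda/\eta\rceil .
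\end{equation}
Then there is an event $\bH$ of probability at least $1-\delta$ on which $\|W_N\|\le3$, and
\begin{equation}\label{eq:thm1}
\E\{\|M-U_NV_N^\T\|_\F^2;\bH\}\le\alpha+C\kappa\eta\,dr\nu^2 .
\end{equation}
\end{theorem}

The second theorem chooses the stepsize from the number of available entries.

\begin{theorem}\label{thm2}
Let Assumption~\ref{asm} hold and let $\epsilon\in(0,1]$. Take
\[
\Lambda=C_0\kappa\ell+2\ln(1/\epsilon),\qquad N\ge N_0:=100c_0^{-1}dq\kappa^6\Lambda^2,\qquad \eta=100\kappa\Lambda/N .
\]
Then, for an event $\bH$ of probability at least $1-\delta$,
\[
\frac1{d_1d_2}\E\{\|M-U_NV_N^\T\|_\F^2;\bH\}\le\frac{\epsilon^2}{d_1d_2}+C\kappa^2\Lambda\,\frac{\varsigma^2rd}N .
\]
\end{theorem}

The third theorem gives exact recovery from one fixed sample, whose size does not depend on a target accuracy.

\begin{theorem}\label{thm3}
In Theorem~\ref{thm2}, let $\varsigma=0$, $k=r$, $\epsilon=1$ and $N_0\le N\le e^\Lambda$, so that
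\[
N_0=O\big(\mu rd\,\kappa^8\ln^2(d\kappa/\delta)\big).
\]
After the first pass, continue Algorithm~\ref{alg} with the same stepsize on the same $N$ observations, using each once per pass. With probability at least $1-3\delta$, the following holds for every choice of the orders of the later passes. The iterates converge to an exact factorization of $M$, and after $p$ further passes
\[
\|M-UV^\T\|_\F\le(1-\zeta)^p,\qquad \zeta=\frac{c}{\kappa^3\Lambda\ln^2N}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For bounded $\kappa$, Theorem~\ref{thm3} has the sample order of the nuclear norm bound in \cite{Chen}. Its running time is $\mu r^2d\ln(1/\epsilon)$ times a power of $\ln d$ for error $\epsilon$. It covers both cyclic sweeps and reshuffling.
\item Compared with \eqref{eq:JKN}, the warm start and the rebalancing are gone, and $r^2$ becomes $r$. The powers of $\kappa$ and $\ln d$ are larger.
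\item In Theorems~\ref{thm1} and~\ref{thm2} the width enters only through $\ln k$. It therefore need not equal the rank, and may exceed $d$.
\item The scale $\alpha$ must be at most $(8dk\kappa/\delta)^{-C_0\kappa}$. This is polynomially small for bounded $\kappa$. A scale exponentially small in a power of $\kappa$ is also required in \cite{SS,SSX}. We prove nothing about larger initializations.
\end{enumerate}
\end{remark}

\subsection{Discussion of the Technique}\label{sec:disc}

Three obstacles prevent a direct use of the argument in \cite{LGWLL}.
\begin{enumerate}
\item \emph{The random start.} For $k=r$, the initial tangent matrix typically has norm of order $\sqrt{dr}$, and the noise in its recursion is quadratic in it. Following it through this ``cold region'' would cost powers of $r$. We instead apply the quasi-power iteration to the product of the update matrices, whose tangent matrix starts at zero. The initial guess then enters through one $r\times k$ matrix, which is essentially fixed before the iteration becomes nonlinear.
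\item \emph{The two factors.} Gradient flow conserves $W^\T JW=U^\T U-V^\T V$, but SGD does not. The resulting imbalance is much larger than the components that are still growing, so an absolute bound on it is useless. We bound it relative to the current Gram matrix, using the almost monotone growth of that matrix.
\item \emph{Incoherence.} The noise is small only while all rows of the factors are small. The part of a row that lies outside the true singular subspaces has a contracting drift, and this drift dominates its martingale variance. No regularizer is therefore needed.
\end{enumerate}

Several other ingredients are borrowed. The observation that small initializations behave like a power method, and the separation into signal and nuisance parts, come from \cite{LMZ,SS}. Exchanging the random product and the initial guess is familiar from \cite{JJKNS,AL}. The conservation law is in \cite{DHL}, and linearizing a Riccati flow by inversion is classical \cite{YHM}. The contraction of the Frobenius error near the solution follows the plan of \cite{JKN}. Lemma~\ref{lm:sweep} is the argument used for cyclic Kaczmarz sweeps in \cite{OZ}.

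\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

We first group the steps into blocks and show that each block acts like a deterministic step (Lemmas~\ref{lm:block} and~\ref{lm:rows}). Lemma~\ref{lm:power} then controls the product of the blocks, and Lemma~\ref{lm:seed} handles the random start. Together they give a gradient inequality, from which the theorem follows.

\subsection{Preparation}

We fix four absolute constants in this order: $\eps$ small, $c_0$ small, $C_1$ large, and $C_0$ large. Within this section, $C$ and $O(\cdot)$ do not depend on these four. Put
\[
h=\eps/\kappa^2,\qquad \omega=\eta dq,\qquad \ell'=\Lambda/\kappa,\qquad \tau=N\eta\in[100\kappa\Lambda,101\kappa\Lambda].
\]
By \eqref{eq:cond},
\begin{equation}\label{eq:small}
\eta\le\omega,\qquad \omega\ell'\le h^3,\qquad \omega\tau\kappa\le101c_0\kappa^{-3}.
\end{equation}
Since $C_0$ is chosen last, every fixed monomial in $d,k,\kappa,1/\delta,1/\eps,\Lambda$ that occurs below is at most $\alpha^{-1/100}$. We use this without comment.

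Choose integers $0=n_0<n_1<\dots<n_m=N$ with $h_s:=\eta(n_{s+1}-n_s)\in[h/2,h]$, and put $\tau_s=\eta n_s$. Let
\[
\Phi(t,t')=(I+\eta H_{t'-1})\cdots(I+\eta H_t),\qquad A_s=\Phi(n_s,n_{s+1}).
\]
We use the notation of Lemma~\ref{lm:chart} for these $A_s$, so that $W_{n_s}=\Phi_sW_0$. Let $\E_t$ denote expectation given $W_0$ and the observations before step $t$. Then $\E_tH_t=\cE_t$.

Let $t_*$ be the first $t$ at which one of the bounds
\[
\|W_t\|\le3,\qquad \max_i\|u_i\|\le4w_1,\qquad \max_j\|v_j\|\le4w_2
\]
fails. For $t<t_*$, \eqref{eq:incoh} gives
\begin{equation}\label{eq:Ebounds}
\|E_t\|\le6,\quad \|E_t^\T e_i\|\le13w_1,\quad \|E_te_j\|\le13w_2,\quad |(E_t)_{ij}|\le17w_1w_2 .
\end{equation}
Hence $\|H_t\|\le\sqrt{d_1d_2}\,(17\mu r+\nu)$. The matrix $\E_tH_t^2$ is diagonal. Its first $d_1$ diagonal entries are at most $d_1d_2(169w_1^2+d_2\varsigma^2)\le169dq$, and the others are bounded in the same way. Since $\nu\le q$, we obtain
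\begin{equation}\label{eq:moments}
\eta\|H_t\|\le C\omega,\qquad \eta^2\|\E_tH_t^2\|\le C\omega\eta\qquad(t<t_*).
\end{equation}

We use the matrix Freedman inequality \cite[Corollary~1.3]{Tropp} in the following form. Let $X_t$ be $n\times n$ martingale differences with $\|X_t\|\le R$. Suppose that $\|\sum_t\E_tX_tX_t^\T\|$ and $\|\sum_t\E_tX_t^\T X_t\|$ are at most $v$ almost surely. Then, with probability at least $1-2ne^{-x}$,
\begin{equation}\label{eq:freedman}
\text{all partial sums of the $X_t$ have norm at most } C(\sqrt{vx}+Rx).
\end{equation}

\subsection{Increments over One Block}

\begin{lemma}\label{lm:block}
With probability at least $1-\delta/4$, the following holds whenever $n_s<t_*$ and $n_s\le t\le\min\{n_{s+1},t_*\}$:
\begin{align}
\Phi(n_s,t)&=I+\eta(t-n_s)\cE_{n_s}+O(h^2),\label{eq:blocka}\\
\Phi(n_s,t)^\T J\Phi(n_s,t)&=J+O(\omega h).\label{eq:blockb}
\end{align}
\end{lemma}
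\begin{proof}
Fix $s$ and write $\Phi(t)=\Phi(n_s,t)$. Stop all sums at $t_*$, or at the first time when $\|\Phi(t)\|>2$. We have
\[
\Phi(t)-I=\eta\sum_{u=n_s}^{t-1}\cE_u\Phi(u)+\eta\sum_{u=n_s}^{t-1}(H_u-\cE_u)\Phi(u).
\]
By \eqref{eq:moments}, the second sum satisfies the hypotheses of \eqref{eq:freedman} with $R=C\omega$ and $v=C\omega h$. Take $x=\ell'$. By \eqref{eq:small}, this sum is $O(h^2)$.

The first sum is $O(h)$. Thus $\Phi(t)=I+O(h)$, and the second stopping condition never occurs. It follows that $W_u=W_{n_s}+O(h)$ and $\cE_u=\cE_{n_s}+O(h)$. Substituting these into the first sum proves \eqref{eq:blocka}.

By Lemma~\ref{lm:basic},
\[
\Phi(t)^\T J\Phi(t)-J=-\sum_{u=n_s}^{t-1}X_u,\qquad X_u=\eta^2\Phi(u)^\T JH_u^2\Phi(u).
\]
The $X_u$ are symmetric, because $H_u^2$ is diagonal. By \eqref{eq:moments},
\[
\|X_u\|\le C\omega^2,\qquad \|\E_uX_u\|\le C\omega\eta,\qquad \|\E_uX_u^2\|\le C\omega^3\eta .
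\]
The conditional means therefore sum to $O(\omega h)$. By \eqref{eq:freedman}, the centered sum has norm at most $C(\sqrt{\omega^3h\ell'}+\omega^2\ell')\le C\omega h$.

There are at most $202\kappa^4\ell'/\eps$ blocks, and each fails with probability at most $4de^{-\ell'}$. Since $\ell'\ge C_0\ell$, the total is at most $\delta/4$.
\end{proof}

\begin{lemma}\label{lm:rows}
With probability at least $1-\delta/4$, for all $t\le\min\{N,t_*\}$ and all $i,j$,
\[
\|U_t^\T(I-U_*U_*^\T)e_i\|^2\le\|W_0\|^2+\tfrac12w_1^2,\qquad
\|V_t^\T(I-V_*V_*^\T)e_j\|^2\le\|W_0\|^2+\tfrac12w_2^2 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:rows}.

We need two further events. Let $s_1$ be the first index with $\tau_{s_1}\ge C_1\kappa\ell$, and put
\[
H_t^0=d_1d_2y_t\mathcal D(e_{i_t}e_{j_t}^\T),\qquad \Phi^0=(I+\eta H^0_{n_{s_1}-1})\cdots(I+\eta H_0^0).
\]
The matrix $\Phi^0$ depends only on the data. Choose, from the data alone, a matrix $\Psi\in\R^{d\times r}$ with orthonormal columns whose span contains the row space of $Z_+^\T\Phi^0$. Then $\Psi^\T W_0/\alpha$ is a standard Gaussian $r\times k$ matrix. Each of the bounds
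\begin{equation}\label{eq:init}
\|W_0\|\le\alpha e^{\ell},\qquad \sigma_r(\Psi^\T W_0)\ge\frac{\alpha\delta}{4r^{3/2}}
\end{equation}
holds with probability at least $1-\delta/4$. The first follows from Markov's inequality for $\|W_0\|_\F^2$. For the second, each row of the Gaussian matrix lies within distance $x$ of the span of the other rows with probability at most $x$. Take $x=\delta/(4r)$, and use that $\sigma_r^{-2}$ is at most the sum of the inverse squares of these distances.

Let $\bG$ be the intersection of \eqref{eq:init} with the events of Lemmas~\ref{lm:block} and~\ref{lm:rows}. It has probability at least $1-\delta$. On $\bG$ we have $t_*>0$, and
\begin{equation}\label{eq:continue}
n_s<t_*\ \text{ and }\ \|W_{n_s}\|\le2\quad\Longrightarrow\quad n_{s+1}<t_* .
\end{equation}
Indeed, for $n_s\le t\le\min\{n_{s+1},t_*\}$, \eqref{eq:blocka} gives $\|W_t\|\le3$. Lemma~\ref{lm:rows} then gives $\|u_i\|\le w_1+\|U_t\|w_1\le4w_1$, and likewise $\|v_j\|\le4w_2$. So no such $t$ equals $t_*$.

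\subsection{The Quasi-Power Iteration}

For a matrix $K\in\R^{r\times k}$, define
\[
S_s=G_sKK^\T G_s^\T,\qquad \Omega_s=\tfrac12S_s-\Sigma,\qquad
\Gamma_s=Z_s^\T JZ_s,\qquad P_s=(\Phi_sZ_+)^\T(\Phi_sZ_+).
\]
The matrix $\Omega_s$ measures overshoot, and $\Gamma_s$ measures relative imbalance. The next lemma is deterministic, so $K$ may depend on the whole run.

\begin{lemma}\label{lm:power}
Work on $\bG$. Suppose that $\|K\|^2\le h$, $n_s<t_*$, and
\begin{equation}\label{eq:hyp}
\big\|W_{n_u}W_{n_u}^\T-(\Phi_uZ_+K)(\Phi_uZ_+K)^\T\big\|\le h\qquad\text{for all }u<s .
\end{equation}
Then $G_0,\dots,G_s$ are invertible, and:
\begin{enumerate}
\item[\rm(a)] $\|T_s\|\le\sqrt h$, $\Omega_s\preceq\sqrt h\,I$ and $\|\Gamma_s\|\le h$. In particular $\|S_s\|\le3$.
\item[\rm(b)] $P_s^{-1}\preceq e^{-\tau_s/\kappa}I+\kappa KK^\T$.
\item[\rm(c)] $\|B_s\|\le\exp(10^{-4}\tau_s/\kappa)\le\alpha^{-1/50}$.
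\item[\rm(d)] $\|F_s-F_u\|\le C\kappa e^{-\tau_u/(3\kappa)}+\alpha^{-1/25}\|K\|$ for all $u\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $s$. The case $s=0$ follows from $G_0=P_0=I$, $T_0=0$, $\Gamma_0=Z_+^\T Z_-=0$ and $\Omega_0\preceq0$.

Assume the assertions for all indices $u<s$. Fix such a $u$, omit that index, and use a prime for the index $u+1$. Since $\Phi Z_+=ZG$, Lemma~\ref{lm:basic}, \eqref{eq:blocka} and \eqref{eq:hyp} give
\[
A=I+h_u\widehat\cE+O(h^2),\qquad \widehat\cE=\cM-\tfrac12ZSZ^\T+\tfrac12JZSZ^\T J,\qquad\|\widehat\cE\|\le C .
\]
Put $\Pi=I-Z_+Z_+^\T$ and $D=Z^\T Z=I+T^\T T=I+O(h)$. Using $Z_+^\T Z=I$, $\cM Z_+=Z_+\Sigma$, $\Gamma=O(h)$, $\Pi Z=T$ and $\Pi JZ=Z_-+O(\sqrt h)$, we find
\begin{equation}\label{eq:four}
\begin{aligned}
Z_+^\T\widehat\cE Z&=-\Omega+O(h),& (I-ZZ_+^\T)\widehat\cE Z&=\cM T-T\Sigma+O(h),\\
Z^\T\widehat\cE Z&=-\Omega+O(h),\qquad& \Pi\widehat\cE\Pi&=Z_-\Omega Z_-^\T+O(\sqrt h).
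\end{aligned}
\end{equation}
In particular $L=I-h_u\Omega+O(h^2)$ is invertible, so \eqref{eq:chart} applies. Recall that $h^2\le2h_uh$.

\emph{The tangent matrix.} Expanding $Z'=AZL^{-1}$ and using \eqref{eq:four} gives
\[
T'=\mathcal L_uT+O(h^2),\qquad \mathcal L_uT=(\tfrac12I+h_u\cM)T+T(\tfrac12I-h_u\Sigma).
\]
On the range of $\Pi$, which contains the columns of $T$, the eigenvalues of $\cM$ lie in $[-1,0]$. Therefore
\[
\|T'\|\le(1-h_u/\kappa)\|T\|+Ch_uh .
\]
Summing this recursion gives $\|T_s\|\le C\kappa h=C\sqrt\eps\sqrt h\le\sqrt h$.

\emph{The overshoot.} From $S'=LSL^\T$ and $S=2\Omega+2\Sigma$ we get
\[
\Omega'=(I-h_u\Sigma)\Omega(I-h_u\Sigma)-2h_u\Omega^2+O(h^2).
\]
Thus $\max\{\lambda_{\max}(\Omega),0\}$ satisfies the same recursion as $\|T\|$, and it starts at zero. Hence $\Omega_s\preceq\sqrt h\,I$.

\emph{The Gram matrix.} We have $P=G^\T DG$ and $P'=G^\T(Z^\T A^\T AZ)G$. By \eqref{eq:four}, $Z^\T A^\T AZ=D-2h_u\Omega+O(h^2)$. Its inverse is
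\[
D^{-1}-2h_u\Sigma+h_uS+O(h^2)\preceq(1-h_u/\kappa)D^{-1}+h_uS,
\]
because $D^{-1}\preceq I$, $\Sigma\succeq I/\kappa$ and $Ch\le1/\kappa$. Multiplying by $G^{-1}$ on the left and $G^{-\T}$ on the right gives
\[
(P')^{-1}\preceq(1-h_u/\kappa)P^{-1}+h_uKK^\T .
\]
Consequently, for $u\le s$,
\begin{equation}\label{eq:logistic}
P_s^{-1}\preceq e^{-(\tau_s-\tau_u)/\kappa}P_u^{-1}+\kappa KK^\T .
\end{equation}
Taking $u=0$ proves (b).

\emph{The imbalance.} For $u<s$, the bound $S_u\preceq3I$ gives $KK^\T\preceq3G_u^{-1}G_u^{-\T}\preceq4P_u^{-1}$. By \eqref{eq:logistic}, $P_s^{-1}\preceq5\kappa P_u^{-1}$. Equivalently,
\[
P_u\preceq5\kappa P_s\qquad(u<s).
\]
Since $Z_+^\T JZ_+=0$, telescoping gives
\[
G_s^\T\Gamma_sG_s=\sum_{u<s}(\Phi_uZ_+)^\T(A_u^\T JA_u-J)(\Phi_uZ_+).
\]
By \eqref{eq:blockb},
\[
\pm G_s^\T\Gamma_sG_s\preceq C\omega\sum_{u<s}h_uP_u\preceq C\omega\tau\kappa\,P_s\preceq C\omega\tau\kappa\,G_s^\T G_s .
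\]
Thus $\|\Gamma_s\|\le C\omega\tau\kappa\le h$ by \eqref{eq:small}. This completes (a).

\emph{The nuisance part.} We have $B=\Pi B$ and $B'=(\Pi-T'Z_+^\T)AB$. Since $-I\preceq\Omega\preceq\sqrt h\,I$, \eqref{eq:four} gives $\|\Pi A\Pi\|\le1+Ch_u\sqrt h$. Also $\|Z_+^\T AB\|\le Ch_u\|B\|$. Hence
\[
\|B'\|\le(1+Ch_u\sqrt\eps/\kappa)\|B\|.
\]
For small $\eps$, this proves (c).

Finally, (a) and (b) at the index $u+1$ give $\|(G')^{-1}\|\le2(e^{-\tau_u/(2\kappa)}+\sqrt\kappa\|K\|)$. By \eqref{eq:chart},
\[
\|F'-F\|\le Ch_u\big(e^{-\tau_u/(2\kappa)}+\sqrt\kappa\|K\|\big)\exp(10^{-4}\tau_u/\kappa).
\]
Summation proves (d).
\end{proof}

\subsection{The Random Start}

\begin{lemma}\label{lm:seed}
On $\bG$, we have $n_{s_1}<t_*$, and $G_{s_1}$ is invertible. The matrix $K=F_{s_1}W_0$ satisfies
\begin{equation}\label{eq:seed}
\|K\|\le\alpha^{0.98},\qquad \sigma_r(K)\ge\alpha e^{-2\ell},
\end{equation}
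and the inequality in \eqref{eq:hyp} holds with this $K$ for all $u\le s_1$.
\end{lemma}
\begin{proof}
By \eqref{eq:blocka}, \eqref{eq:continue} and induction, $n_{s_1}<t_*$ and
\[
\|\Phi(0,t)^{\pm1}\|\le2e^{C\tau_{s_1}}\le\alpha^{-1/100},\qquad \|W_t\|\le\alpha^{0.98}\qquad(t\le n_{s_1}).
\]
Here we used that $C_0$ is large compared with $C_1$. So Lemma~\ref{lm:power} applies up to $s_1$ with the zero matrix in place of $K$. It shows that $G_{s_1}$ is invertible and that $F:=F_{s_1}$ has norm at most $C\kappa$. Hence $\|K\|\le\alpha^{0.98}$. For $u\le s_1$, both matrices in \eqref{eq:hyp} therefore have norm at most $\alpha^{1.9}\le h/2$.

It remains to bound $\sigma_r(K)$. Put $Q_t=\Phi(0,t)^{-1}(I+\eta H^0_{t-1})\cdots(I+\eta H_0^0)$. Then $Q_0=I$ and
\[
Q_{t+1}=\big[I+\eta\,\Phi(0,t+1)^{-1}(H_t^0-H_t)\Phi(0,t)\big]Q_t .
\]
Since $\|H_t^0-H_t\|\le d^2\|W_t\|^2$, the matrix $Q=Q_{n_{s_1}}$ satisfies
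\[
\|Q-I\|\le\exp(\tau_{s_1}d^2\alpha^{1.94})-1\le\alpha .
\]
Now $FQ=G_{s_1}^{-1}Z_+^\T\Phi^0$, so $FQ=FQ\Psi\Psi^\T$. Moreover, $FZ_+=I$ implies $\sigma_r(F)\ge1$. Hence $\sigma_r(FQ\Psi)=\sigma_r(FQ)\ge1/2$, and \eqref{eq:init} gives
\[
\sigma_r(K)\ge\tfrac12\sigma_r(\Psi^\T W_0)-\|F\|\,\|Q-I\|\,\|W_0\|
\ge\frac{\alpha\delta}{8r^{3/2}}-\alpha^{1.9}\ge\alpha e^{-2\ell}.\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

Work first on $\bG$, with $K$ from Lemma~\ref{lm:seed}. We claim that for every $s\le m$ we have $n_s<t_*$ and $\|W_{n_s}\|\le2$, and that the inequality in \eqref{eq:hyp} holds at $u=s$.

This is already known for $s\le s_1$. Let $s>s_1$, and assume the claim for smaller indices. Then $n_s<t_*$ by \eqref{eq:continue}, and Lemma~\ref{lm:power} applies. By Lemma~\ref{lm:chart},
\[
W_{n_s}-Z_sG_sK=Z_sG_s(F_s-F_{s_1})W_0+B_sW_0 .
\]
Since $\|G_sK\|\le\sqrt3$, \eqref{eq:seed} gives $\|G_s\|\le2e^{2\ell}/\alpha$. Parts (c) and (d) of Lemma~\ref{lm:power} now yield
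\begin{equation}\label{eq:close}
\|W_{n_s}-Z_sG_sK\|\le Ce^{3\ell}\big(\kappa e^{-C_1\ell/3}+\alpha^{0.9}\big)+\alpha^{0.97}\le h/10 .
\end{equation}
As $\|Z_sG_sK\|\le1.8$ and $Z_sG_s=\Phi_sZ_+$, the claim follows.

Let $s_2$ be the first index with $\tau_{s_2}\ge3\kappa\Lambda$. For $s\ge s_2$, \eqref{eq:seed} gives $e^{-\tau_s/\kappa}I\preceq\alpha^3I\preceq KK^\T$. By Lemma~\ref{lm:power}(a,b),
\[
G_s^{-1}G_s^{-\T}\preceq(1+h)P_s^{-1}\preceq3\kappa KK^\T .
\]
Thus $\sigma_r(G_sK)\ge(3\kappa)^{-1/2}$.

For $s\ge s_2$ and $n_s\le t\le n_{s+1}$, put $\bar W=\Phi(n_s,t)Z_sG_sF_sW_0$. By \eqref{eq:blocka}, \eqref{eq:close} and Lemma~\ref{lm:power}(a,c),
\begin{equation}\label{eq:struct}
\operatorname{rank}\bar W\le r,\qquad \|W_t-\bar W\|\le\alpha^{0.9},\qquad \bar W=Z_+G_sK+O(\sqrt h).
\end{equation}
In Appendix~\ref{app:grad} we deduce that, for $n_{s_2}\le t\le N$,
\begin{equation}\label{eq:PL}
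\|E_tV_t\|_\F^2+\|U_t^\T E_t\|_\F^2\ge\frac{\|E_t\|_\F^2}{72\kappa}-Cd\alpha^{1.8},\qquad \|W_t\|_\F^2\le20r .
\end{equation}

We now stop working on $\bG$. Let $\bH_t$ be the event that $t<t_*$ and that \eqref{eq:PL} holds at all times from $n_{s_2}$ to $t$. These events decrease with $t$, and $\bH_t$ is determined before step $t$. We have shown that $\bH:=\bH_N$ contains $\bG$.

One step changes the residual by $E_{t+1}=E_t-D_1-D_2$, where
\[
D_1=\beta\rho_t(e_iv_j^\T V_t^\T+U_tu_ie_j^\T),\qquad D_2=\beta^2\rho_t^2(v_j^\T u_i)e_ie_j^\T .
\]
Here $\E_tD_1=\eta(E_tV_tV_t^\T+U_tU_t^\T E_t)$. On $\bH_t$ we have $\beta|\rho_t|\le1$, $\|W_t\|\le3$ and $\|E_t\|\le6$. Therefore
\[
\|D_1+D_2\|_\F^2+2|\langle E_t,D_2\rangle|\le C\beta^2\rho_t^2(\|u_i\|^2+\|v_j\|^2).
\]
Use $\E\{\rho_t^2\mid i,j,W_t\}\le(E_t)_{ij}^2+\varsigma^2$. Bound the rows by $4w_1$ and $4w_2$ in the first term, and average over the rows in the second. The conditional expectation of the right-hand side is then at most
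\[
C\eta\omega\|E_t\|_\F^2+C\eta^2\nu^2d\,\|W_t\|_\F^2 .
\]
Put $x_t=\E\{\|E_t\|_\F^2;\bH_t\}$. By \eqref{eq:PL}, and because $\omega\kappa$ is small,
\[
x_{t+1}\le\Big(1-\frac\eta{40\kappa}\Big)x_t+C\eta d\alpha^{1.8}+C\eta^2\nu^2dr .
\]
Finally, $x_{n_{s_2}}\le36d$ and $\eta(N-n_{s_2})\ge96\kappa\Lambda$. Hence
\[
x_N\le36d\alpha^2+C\kappa d\alpha^{1.8}+C\kappa\eta\nu^2dr,
\]
which implies \eqref{eq:thm1}.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm2}]
The inequality $N\ge N_0$ is exactly the stepsize condition in \eqref{eq:cond}. Substitute $\alpha\le\epsilon^2$ and $\eta=100\kappa\Lambda/N$ into \eqref{eq:thm1}.
\end{proof}

Later passes contain no new randomness, so Theorem~\ref{thm3} needs a deterministic estimate for one sweep.

\begin{lemma}[cf.\ \cite{OZ}]\label{lm:sweep}
Let a matrix $D$ have rows $\gamma_1^\T,\dots,\gamma_N^\T$ of norm at most one. For every $y$,
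\[
\|(I-\gamma_N\gamma_N^\T)\cdots(I-\gamma_1\gamma_1^\T)y\|^2\le\|y\|^2-\frac{\|Dy\|^2}{(1+\lceil\log_2N\rceil\|D\|^2)^2}.
\]
\end{lemma}
\begin{proof}
Put $y_0=y$, $a_s=\gamma_s^\T y_{s-1}$ and $y_s=y_{s-1}-a_s\gamma_s$. Then $\|y_N\|^2\le\|y\|^2-\|a\|^2$. Also $Dy=(I+X)a$, where $X$ is the strictly lower triangular part of $DD^\T$.

Repeated bisection writes $X$ as a sum of $\lceil\log_2N\rceil$ matrices. Each consists of submatrices of $DD^\T$ on disjoint rows and disjoint columns, so each has norm at most $\|D\|^2$. This gives the required lower bound on $\|a\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal T=\{U_*X^\T+YV_*^\T\}$, where $X$ and $Y$ are arbitrary, and let $\mathcal P$ be the orthogonal projection onto $\mathcal T$. By \eqref{eq:incoh}, $d_1d_2\|\mathcal P(e_ie_j^\T)\|_\F^2\le\mu rd$.

Apply \eqref{eq:freedman} to the centered versions of the rank-one operators $(d_1d_2/N)\,\mathcal P(e_{i_t}e_{j_t}^\T)\otimes\mathcal P(e_{i_t}e_{j_t}^\T)$ on $\mathcal T$, with $R=v=\mu rd/N$ and $x=3\ell$. With probability at least $1-\delta$, this gives the standard estimate \cite{Recht}
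\begin{equation}\label{eq:rip}
\tfrac12\|X\|_\F^2\le\frac{d_1d_2}N\sum_{t<N}X_{i_tj_t}^2\le\tfrac32\|X\|_\F^2\qquad\text{for all }X\in\mathcal T .
\end{equation}
By Theorem~\ref{thm1} and Markov's inequality, with probability at least $1-2\delta$ we also have $\|W_N\|\le3$ and $\|E_N\|_\F^2\le\alpha/\delta$. The rest of the proof is deterministic.

\emph{Distance after the first pass.} Let $\mathcal S\subset\R^{d\times r}$ be the closed set of exact factorizations. At time $N$ we have $\sigma_r(U_*^\T UV^\T)\ge1/(2\kappa)$. So $\sigma_r(U_*^\T U)$ and $\sigma_r(V)$ are at least $1/(6\kappa)$. The pair
\[
\tilde U=U_*U_*^\T U,\qquad \tilde V^\T=(U_*^\T U)^{-1}U_*^\T M
\]
lies in $\mathcal S$. It satisfies
\[
(U-\tilde U)V^\T=-(I-U_*U_*^\T)E_N,\qquad (\tilde V-V)^\T=(U_*^\T U)^{-1}U_*^\T E_N .
\]
Hence the Frobenius distance from $W_N$ to $\mathcal S$ is at most $12\kappa\|E_N\|_\F\le\alpha^{1/3}$.

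\emph{Linearization.} Suppose that a pass starts from $W$, with $\|W\|\le7/2$ and $\operatorname{dist}(W,\mathcal S)\le\alpha^{1/3}$. Let $\bar W$ be a nearest point of $\mathcal S$, and put $y=W-\bar W$. Then $\|\bar W\|\le4$, so $\sigma_r(\bar U)$ and $\sigma_r(\bar V)$ are at least $1/(4\kappa)$. The column spaces of $\bar U$ and $\bar V$ are those of $U_*$ and $V_*$. Their rows therefore have norms at most $4w_1$ and $4w_2$.

Define the linear map $\cJ(X,Y)=X\bar V^\T+\bar UY^\T$, which takes values in $\mathcal T$. Its kernel consists of the pairs $(\bar UA,-\bar VA^\T)$. These are velocities of the curves $(\bar Ue^{xA},\bar Ve^{-xA^\T})$ in $\mathcal S$, so $y\perp\ker\cJ$.

The operator $\cJ\cJ^*$ is $X\mapsto\bar U\bar U^\T X+X\bar V\bar V^\T$. Its nonzero eigenvalues lie in $[1/(16\kappa^2),32]$. Thus $\|\cJ y\|_\F\ge\|y\|_\F/(4\kappa)$.

For the $s$th observation of this pass, at position $(i,j)$, put $\gamma_s=\sqrt\beta\,\cJ^*(e_ie_j^\T)$, viewed as a vector. Then $\|\gamma_s\|^2\le16\beta(w_1^2+w_2^2)=16\omega\le1$. By \eqref{eq:rip}, the matrix $D$ with these rows satisfies
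\[
\|D\|^2\le48\tau,\qquad \|Dy\|^2\ge\frac{\tau\|y\|_\F^2}{32\kappa^2}.
\]
Lemma~\ref{lm:sweep} shows that the product of the maps $I-\gamma_s\gamma_s^\T$ reduces $\|y\|_\F$ by a factor of at least $1-2\zeta$, if the constant in $\zeta$ is small enough.

\emph{The nonlinear terms.} Let $y_s$ be the difference between the iterate after $s$ steps of the pass and $\bar W$. While $\|y_{s-1}\|_\F\le1$, expanding the SGD step gives
\[
\|y_s-(I-\gamma_s\gamma_s^\T)y_{s-1}\|_\F\le C\beta\|y_{s-1}\|_\F^2 .
\]
The linear maps are nonexpansive, and $N\beta\le\tau d^2\le\alpha^{-1/100}$. By induction, $\|y_s\|_\F\le2\|y\|_\F$ throughout the pass, and
\[
\|y_N\|_\F\le(1-2\zeta+C\alpha^{1/3-1/100})\|y\|_\F\le(1-\zeta)\|y\|_\F .
\]
The last step uses $\ln N\le\Lambda$, which gives $\zeta\ge\alpha^{1/10}$.

Thus each pass multiplies the distance to $\mathcal S$ by at most $1-\zeta$. During the pass, the iterate stays within three times that distance of its starting point. The total displacement over all passes is at most $3\alpha^{1/3}/\zeta\le1/2$. Hence the hypotheses of the linearization hold at every pass, and the iterates converge to a point of $\mathcal S$. Finally, $\|M-UV^\T\|_\F\le C\operatorname{dist}(W,\mathcal S)$ gives the stated bound.
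\end{proof}

\section{Conclusion}\label{sec:concl}

Plain SGD from a small random start completes an incoherent matrix of any rank and shape, without a warm start, regularization or rebalancing. For bounded condition number, the sample size is within one logarithmic factor of the lower bound, and repeated passes over that sample give exact recovery. The main step was to apply the quasi-power iteration of online PCA to the product of the update matrices. It remains open whether the factor $\kappa^8$ can be reduced to $\kappa$, and whether the same sample size suffices for an initialization that is not small.

\appendix
\section{Supplementary Proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lm:rows}}\label{app:rows}

We treat $U$; the argument for $V$ is symmetric. Fix a row index $a$, and put $p=(I-U_*U_*^\T)e_a$ and $z_t=U_t^\T p$. Then $\|p\|\le1$ and $M^\T p=0$. When $(i,j)$ is sampled, $z=z_t$ changes by $\Delta=\beta\rho_tp_iv_j$. Hence
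\[
\E_t\Delta=\eta V_t^\T E_t^\T p=-\eta V_t^\T V_tz .
\]
For $t<t_*$ we have $\|z\|\le7w_1$. By \eqref{eq:Ebounds} and $\eta\mu rq\le\omega w_1^2$,
\begin{align*}
\|\Delta\|&\le C\eta d_1d_2(w_1w_2+\varsigma)w_2=C\eta d_1(\mu r+\nu)w_1\le C\omega w_1,\\
\E_t\|\Delta\|^2&\le C\eta^2d_1d_2w_2^2(w_1^2+d_2\varsigma^2)=C\eta^2\mu rq\le C\eta\omega w_1^2,\\
\E_t(z^\T\Delta)^2&\le C\eta^2d_1d_2(w_1^2w_2^2+\varsigma^2)\|V_tz\|^2\le C\eta\omega w_1^2\|V_tz\|^2 .
\end{align*}
So the increment $X=2z^\T\Delta+\|\Delta\|^2$ of $\|z_t\|^2$ satisfies $|X|\le C\omega w_1^2$, and
\[
\E_tX\le-2\eta\|V_tz\|^2+C\eta\omega w_1^2,\qquad
\E_tX^2\le C\eta\omega w_1^2\big(\|V_tz\|^2+\omega^2w_1^2\big).
\]
Take $\lambda=c/(\omega w_1^2)$ with $c$ small, and use $e^x\le1+x+x^2$ for $|x|\le1$. The negative drift absorbs the variance term containing $\|V_tz\|^2$, so $\E_te^{\lambda X}\le e^{C\eta}$.

Thus $\exp(\lambda(\|z_t\|^2-\|z_0\|^2)-C\eta t)$, stopped at $t_*$, is a nonnegative supermartingale. By the maximal inequality, with probability at least $1-e^{-\ell'}$,
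\[
\|z_t\|^2\le\|z_0\|^2+C\omega w_1^2(\tau+\ell')\le\|W_0\|^2+\tfrac12w_1^2\qquad(t\le\min\{N,t_*\}).
\]
The last inequality uses \eqref{eq:small}. A union bound over the $d$ rows finishes the proof.\qed

\subsection{Proof of (\ref{eq:PL})}\label{app:grad}

Let $\bar U$ and $\bar V$ be the two blocks of $\bar W$ in \eqref{eq:struct}. Since $\sigma_r(G_sK)\ge(3\kappa)^{-1/2}$ and $\sqrt h=\sqrt\eps/\kappa$,
\[
\sigma_r(U_*^\T\bar U)\ge\frac1{3\sqrt\kappa},\qquad \|(I-U_*U_*^\T)\bar U\|\le C\sqrt h\le\frac1{3\sqrt\kappa}.
\]
Thus $\bar U$ has rank exactly $r$, and the same row space as $U_*^\T\bar U$. Its nonzero singular values are at least $1/(3\sqrt\kappa)$. All canonical angles between the column spaces of $\bar U$ and $U_*$ are at most $\pi/4$. The same holds for $\bar V$ and $V_*$.

Let $\Pi_U$ and $\Pi_V$ be the orthogonal projections onto the column spaces of $\bar U$ and $\bar V$, and put $\bar E=M-\bar U\bar V^\T$. The rows of $(I-\Pi_U)\bar E=(I-\Pi_U)M$ lie in the column space of $V_*$. The angle bound therefore gives
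\[
\|(I-\Pi_U)\bar E(I-\Pi_V)\|_\F\le\|(I-\Pi_U)\bar E\Pi_V\|_\F\le\|\bar E\Pi_V\|_\F .
\]
Consequently,
\[
\|\bar E\|_\F^2\le2\|\bar E\Pi_V\|_\F^2+\|\Pi_U\bar E\|_\F^2\le18\kappa\big(\|\bar E\bar V\|_\F^2+\|\bar U^\T\bar E\|_\F^2\big).
\]
Replacing $\bar W$ by $W_t$ changes each of $\bar E$, $\bar E\bar V$ and $\bar U^\T\bar E$ by at most $C\sqrt d\,\alpha^{0.9}$ in Frobenius norm. Applying $a^2\ge b^2/2-(a-b)^2$ on both sides gives the first part of \eqref{eq:PL}. The second part follows from
\[
\|W_t\|_\F\le\sqrt r\,(3+\alpha^{0.9})+\sqrt d\,\alpha^{0.9}.\qquad\qed
\]

\end{document}
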